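\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Sp{\mathbb S}
\def\re{\mathop{\rm Re}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\O{\mathcal O}
\def\Reg{\mathcal R}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}

\title{Convex domains with vanishing Pleijel constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the number of nodal domains of the Dirichlet eigenfunctions of a bounded domain in $\R^n$. For every $n\geq 4$, we show that there are strictly convex analytic domains, arbitrarily close to the ball, whose Pleijel constant is zero and almost all of whose eigenfunctions have exactly two nodal domains. This answers negatively the question of Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof whether the Pleijel constant is always positive.
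\end{abstract}

\maketitle

\section{Introduction}

We study the growth of the nodal count for the Dirichlet Laplacian on a bounded domain $\Omega\subset\R^n$. The nodal domains of a real eigenfunction $u$ are the connected components of $\{u\neq0\}$. If $\lambda_1<\lambda_2\leq\dots$ are the eigenvalues, and $\mu_k(\Omega)$ is the largest number of nodal domains of an eigenfunction associated with $\lambda_k$, then Courant's theorem \cite{CoHi} says that $\mu_k(\Omega)\leq k$. The Pleijel constant,
\be
Pl(\Omega):=\limsup_{k\to\infty}\frac{\mu_k(\Omega)}{k},
\ee
is positive exactly when Courant's bound has the right order of magnitude along some subsequence.

Most of what is known about $Pl(\Omega)$ concerns upper bounds, starting with the inequality $Pl(\Omega)<1$: see, e.g., \cite{Pl,BeMe,Po,Bou,St}. Its value has been computed in a few separable cases. It is $2/\pi$ for irrational rectangles (see \cite{Po,HeHo}) and $0.4613\dots$ for the disk, and it is positive for generic boxes in every dimension (see \cite{Bob}).

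In \cite[Section 6.1]{BHH}, Bonnaillie-No\"el, Helffer and Hoffmann-Ostenhof ask whether $Pl(\Omega)>0$ for every bounded Euclidean domain. Here we prove that the answer is no. In every dimension $n\geq4$, we obtain strictly convex domains with analytic boundary such that,
\be
\label{intro}
\mu_k(\Omega)=\O(k^\gamma),\qquad \gamma:=\frac{\lceil n/2\rceil+1}{n}<1,
\ee
and such that $\mu_k(\Omega)=2$ for a set of indices $k$ of density one (see Theorem \ref{mainth}). The dimensions $2$ and $3$ remain open. So does the other question raised at the same place in \cite{BHH}, namely whether the nodal count is always unbounded.

The closest earlier results concern closed manifolds. Jung and Zelditch \cite{JZ1,JZ2} discovered that, on a non-trivial circle bundle with a generic Kaluza--Klein metric, every non-invariant eigenfunction has two nodal domains. Cianci, Judge, Lin and Sutton \cite{CJLS} proved such a result for generic metrics invariant under a free torus action. The mechanism, which we borrow from these papers, is that such an eigenfunction is the real part of an equivariant complex function $F$, and that a transversal zero of $F$ joins together all the sheets of $\{\re F>0\}$. We apply it to domains that are invariant under a suitable torus of rotations.

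In \cite{JZ1,JZ2,CJLS}, transversality is obtained by the method of Uhlenbeck \cite{Uh}, using variations of the metric on the whole manifold. In our problem the metric is Euclidean and only the boundary can move. A displacement of the boundary changes the boundary values of $F$ by a \emph{real} multiple of $\partial_\nu F$, and we have to control the two real components of $F$ at an interior point. It is not clear that first-order variations suffice for this. For a solid of revolution in $\R^3$, for instance, the zeros of $F$ away from the axis are never transversal when the eigenvalue is simple in its symmetry class.

We therefore differentiate a second time. A failure of transversality is expressed by a bilinear identity between two normal derivatives, and the variation of this identity is a double commutator with the Dirichlet-to-Neumann operator. From its principal symbol we see that the identity can persist only if the distribution orthogonal to the orbits has a vanishing curvature component, which is false for our torus. Testing boundary identities on rapidly oscillating displacements is an idea of Henry \cite{He}. It was used by Pereira \cite{Pe} to study generic multiplicities in symmetric domains, and our Lemmas \ref{simple} and \ref{disjoint} are results of that kind, for which we include proofs. The new point is the transversality of the zeros (Lemmas \ref{rank} and \ref{regular}).

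The domains are described in Section 2, where we also state the results. In Section 3 we collect some standard facts and reduce the problem to a genericity statement. The second variation is computed in Section 4, and the genericity statement is proved in Section 5. The bound \eqref{intro} is derived in Section 6. In Section 7 we describe what remains true when the symmetry is broken.

\section{Assumptions and results}

Let $n\geq4$ and $m:=\lfloor n/2\rfloor\geq2$. We write the points of $\R^n$ as $x=(z_1,\dots,z_m,y)\in\C^m\times\R^{n-2m}$, with $z_j=|z_j|e^{i\theta_j}$. The torus,
$$
T:=\{\tau\in\C^m\,;\ |\tau_1|=\dots=|\tau_m|=1,\ \tau_1\cdots\tau_m=1\},
$$
is connected, has dimension $m-1$, and acts on $\R^n$ by $\tau x:=(\tau_1z_1,\dots,\tau_mz_m,y)$. The word \emph{invariant} will always refer to this action. The action is free on the open set,
$$
\Reg:=\{x\in\R^n\,;\ \mbox{at most one of the $z_j$ vanishes}\},
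$$
whose complement is a finite union of subspaces of codimension $4$.

Let $\Sp$ be the unit sphere of $\R^n$. For $h\in L^2(\Sp)$, let $h_\ell$ be its component on the spherical harmonics of degree $\ell$. We denote by $X$ the space of real invariant functions $h$ on $\Sp$ such that,
$$
\Vert h\Vert_X:=\sum_{\ell\geq0}e^{\ell}\Vert h_\ell\Vert_{L^2(\Sp)}<\infty.
$$
This is a separable Banach space of real-analytic functions. It is continuously and densely embedded in the space of real invariant $C^\infty$ functions on $\Sp$. For $h\in X$, we set,
\be
\Omega_h:=\{r\omega\,;\ \omega\in\Sp,\ 0\leq r<e^{h(\omega)}\}.
\ee
Then $\Omega_h$ is a bounded invariant domain with analytic boundary, and it is strictly convex when $\Vert h\Vert_X$ is small.

Our results are the following.

\begin{theorem}\sl
\label{twoth}
There exists a residual set $\mathcal G\subset X$ such that, for $h\in\mathcal G$, every real Dirichlet eigenspace of $\Omega_h$ is of one of the following two types:
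\begin{itemize}
\item it is spanned by one invariant function;
\item it has dimension $2$, and each of its non-zero elements has exactly two nodal domains.
\end{itemize}
\end{theorem}

\begin{theorem}\sl
\label{mainth}
Let $h\in\mathcal G$ and $\gamma=(n-m+1)/n$. Then there exists $C>0$ such that, for all $k\geq1$, one has,
$$
\mu_k(\Omega_h)\leq Ck^\gamma\quad;\quad \sharp\{j\leq k\,;\ \mu_j(\Omega_h)\neq2\}\leq Ck^\gamma.
$$
In particular, $Pl(\Omega_h)=0$.
\end{theorem}

By Baire's theorem, $\mathcal G$ is dense in $X$. Thus the unit ball of $\R^n$ is a $C^\infty$ limit of strictly convex analytic domains with vanishing Pleijel constant.

\section{Background}

The characters of $T$ are the maps $\tau\mapsto\tau^\alpha$, with $\alpha\in\Z^m/\Z(1,\dots,1)$. In particular, $\alpha\neq0$ means that the $\alpha_j$ are not all equal, and in that case $\alpha\neq-\alpha$. We say that a complex function $F$ has \emph{weight} $\alpha$ if $F(\tau x)=\tau^\alpha F(x)$ for all $\tau\in T$. The space $L^2(\Omega_h)$, with scalar product $\la u,w\ra=\int u\overline w$, is the orthogonal sum of its weight spaces, and each of them is preserved by the Dirichlet Laplacian. We denote by $\lambda_{\alpha,1}(h)\leq\lambda_{\alpha,2}(h)\leq\dots$ the eigenvalues in weight $\alpha$. By scaling and domain monotonicity, they are continuous functions of $h\in X$.

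We write $\nu$ for the outward unit normal. When $F$, $G$, \dots\ are functions on $\overline{\Omega}_h$, the letters $f$, $g$, \dots\ stand for their normal derivatives on $\partial\Omega_h$. We will use three standard facts.

\smallskip
{\it Unique continuation.} Let $w$ be a solution of $(\Delta+\lambda)w=0$ in a collar neighbourhood of $\partial\Omega_h$ in $\Omega_h$, smooth up to the boundary. If $w=\partial_\nu w=0$ on a non-empty open subset of $\partial\Omega_h$, then $w=0$ in the collar. Indeed, the extension of $w$ by $0$ across this subset is still a solution, hence is analytic, and the collar is connected. In particular, $f\not\equiv0$ for any eigenfunction $F$.

\smallskip
{\it Dependence on $h$.} Let $h_0\in X$, and let $\chi$ be a smooth radial function that vanishes near $0$ and equals $1$ near $\partial\Omega_{h_0}$. For $h$ close to $h_0$, the map $x\mapsto e^{\chi(x)(h-h_0)(x/|x|)}x$ is a diffeomorphism from $\overline\Omega_{h_0}$ onto $\overline\Omega_h$ that commutes with $T$. We call a family of functions on the domains $\overline\Omega_h$ \emph{smooth} if its pull-back is a $C^\infty$ function of the parameters with values in $C^k(\overline\Omega_{h_0})$, for all $k$. If the multiplicity $p$ of $\lambda=\lambda_{\alpha,j}(h)$ in weight $\alpha$ is constant near $h_0$, then perturbation theory and elliptic regularity show that $\lambda$ is smooth near $h_0$, and that there is a smooth orthonormal basis $F_1,\dots,F_p$ of corresponding eigenfunctions (see \cite[Chapter VII]{Ka} and \cite{He}).

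Given $h,v\in X$, a dot will denote the derivative along $t\mapsto h+tv$ at $t=0$, the point $x$ being fixed. We extend $v$ by homogeneity of degree $0$. The normal velocity of the boundary is,
$$
V:=v\,(x\cdot\nu).
$$
Since $x\cdot\nu>0$, these functions $V$ are dense among the real invariant $C^\infty$ functions on $\partial\Omega_h$. If a smooth family $F$ vanishes on the boundary, then,
\be
\label{bdry}
\dot F=-Vf\quad\mbox{on }\partial\Omega_h.
\ee
For the above eigenfunctions we also have $(-\Delta-\lambda)\dot F_a=\dot\lambda F_a$, and Green's formula gives Hadamard's formula,
\be
\label{hadamard}
\dot\lambda\,\delta_{ab}=-\int_{\partial\Omega_h}Vf_a\overline{f_b}\,d\sigma .
\ee

\smallskip
{\it The Dirichlet-to-Neumann operator.} Let $\lambda$ be an eigenvalue of $\Omega=\Omega_h$, let $E$ be the whole complex eigenspace, and let $\Pi$ be the orthogonal projection onto $E$. For $b\in C^\infty(\partial\Omega)$ with harmonic extension $K_0b$, we set,
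$$
Kb:=(I-\Pi)K_0b+\lambda(-\Delta-\lambda)^{-1}(I-\Pi)K_0b\quad;\quad Nb:=\partial_\nu Kb,
$$
where the inverse is that of the Dirichlet realisation on $E^\perp$. Thus,
\be
\label{K}
(\Delta+\lambda)Kb\in E\quad;\quad Kb=b\ \mbox{ on }\partial\Omega,
\ee
and $N$ commutes with complex conjugation. The operator $K$ is a Poisson operator in the sense of \cite{BdM}, with the same principal part as $K_0$. Hence, like the usual Dirichlet-to-Neumann operator $\partial_\nu K_0$, the operator $N$ is a classical pseudodifferential operator of order $1$ on $\partial\Omega$, with principal symbol $|\xi|$ (see also \cite[Chapter 7]{Ta}).

\smallskip
We now recall the topological mechanism of \cite{JZ1,CJLS}, in the form that we need.

\begin{lemma}\sl
\label{topo}
Let $F:\Omega_h\to\C$ be smooth and of weight $\alpha\neq0$. Assume that $0$ is a regular value of the restriction of $F$ to $\Omega_h\cap\Reg$. Then the sets $\{\re F>0\}$ and $\{\re F<0\}$ are non-empty and connected.
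\end{lemma}

\begin{proof}
Choose $j,l$ such that $p:=\alpha_j-\alpha_l>0$. For $s\in\R$, let $\tau(s)\in T$ multiply $z_j$ by $e^{is/p}$ and $z_l$ by $e^{-is/p}$, and leave the other coordinates unchanged. Then,
\be
\label{flow}
F(\tau(s)x)=e^{is}F(x).
\ee
For $\eps>0$ small, the three-dimensional sphere,
$$
\Sigma:=\{|z_j|^2+|z_l|^2=\eps^2,\ z_i=\eps\mbox{ for }i\neq j,l,\ y=0\},
$$
is contained in $\Omega_h\cap\Reg$. If $F$ did not vanish on $\Sigma$, its argument would increase by $2\pi p$ along the loop $[0,2\pi p]\ni s\mapsto\tau(s)x\in\Sigma$. This is impossible because $\Sigma$ is simply connected. So $F$ has a zero in $\Omega_h\cap\Reg$.

The zeros of $F$ in $\Omega_h\cap\Reg$ form a closed submanifold of codimension $2$. Therefore the invariant open set $\Omega^*:=\{x\in\Omega_h\cap\Reg\,;\,F(x)\neq0\}$ is connected and dense in $\Omega_h$. Moreover, it contains a small loop around this submanifold along which $\arg F$ increases by exactly $2\pi$.

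Let $P$ be the set of points of $\Omega^*$ where $F$ is real and positive. It is non-empty by \eqref{flow}. Any two points of $P$ can be joined by a path $c:[0,1]\to\Omega^*$. By inserting the previous loop a suitable number of times, we can assume that $F\circ c$ has a continuous argument $a$ with $a(0)=a(1)=0$. Then $t\mapsto\tau(-a(t))c(t)$ joins the two points inside $P$, so $P$ is connected. By \eqref{flow}, the set $\Omega^*\cap\{\re F>0\}$ is the image of $(-\frac\pi2,\frac\pi2)\times P$ under $(s,x)\mapsto\tau(s)x$. It is thus connected, and it is dense in $\{\re F>0\}$. The same argument applies to $-F$.
\end{proof}

Theorem \ref{twoth} is now a consequence of the next statement.

\begin{proposition}\sl
\label{generic}
There exists a residual set $\mathcal G\subset X$ such that, for $h\in\mathcal G$,
\begin{itemize}
\item[(i)] every $\lambda_{\alpha,j}(h)$ is simple in weight $\alpha$;
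\item[(ii)] $\lambda_{\alpha,j}(h)\neq\lambda_{\beta,l}(h)$ whenever $\beta\neq\pm\alpha$;
\item[(iii)] for every eigenfunction $F$ of weight $\alpha\neq0$, the restriction of $F$ to $\Omega_h\cap\Reg$ has $0$ as a regular value.
\end{itemize}
\end{proposition}

Indeed, by (i) and (ii), a complex eigenspace is spanned either by one invariant function, or by $F$ and $\overline F$ with $F$ of non-zero weight. In the second case the real eigenfunctions are the functions $\re(cF)$ with $c\in\C\setminus\{0\}$, and Lemma \ref{topo} applies to $cF$.

\section{Variations of the normal derivatives}

In this section we fix $\Omega=\Omega_h$, an eigenvalue $\lambda$ of $\Omega$, and the corresponding operator $N$. For $f,g\in C^\infty(\partial\Omega)$ and $V$ real, we set,
$$
Q(f,g)V:=\re\left(\overline g\,N(Vf)+\overline f\,N(Vg)\right).
$$
We denote by $H$ the sum of the principal curvatures of $\partial\Omega$, and by $x^\top$ the tangential part of the vector $x$. Gradients of functions defined on $\partial\Omega$ are tangential gradients.

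\begin{lemma}\sl
\label{variation}
Let $F_{h'}$, $G_{h'}$ be smooth families, defined for $h'$ near $h$ and vanishing on $\partial\Omega_{h'}$. Assume that $\Delta F_h=\Delta G_h=0$ on $\partial\Omega$, and that $(\Delta+\lambda)\dot F$ and $(\Delta+\lambda)\dot G$ belong to a finite-dimensional space independent of $v$. For $x\in\partial\Omega$, set,
$$
B_t(x):=\re\left(\nabla F_{h+tv}\cdot\nabla\overline{G}_{h+tv}\right)(e^{tv}x),
$$
so that $B_0=\re(f\overline g)$. Then, modulo a finite-dimensional space independent of $v$, one has,
$$
\partial_tB_t|_{t=0}\equiv-Q(f,g)V+v\,x^\top\cdot\nabla B_0-2HVB_0 .
$$
\end{lemma}

\begin{proof}
We write $F=F_h$ and $G=G_h$. On $\partial\Omega$ we have $\nabla F=f\nu$ and $\nabla G=g\nu$, and thus,
$$
\partial_tB_t|_{t=0}=\re\left(\overline g\,\partial_\nu\dot F+\overline f\,\partial_\nu\dot G\right)+v\,x^\top\cdot\nabla B_0+V\re\left(\overline g\,\partial_\nu^2F+\overline f\,\partial_\nu^2G\right).
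$$
Since $F=\Delta F=0$ on $\partial\Omega$, we have $\partial_\nu^2F=-Hf$, and similarly for $G$. So the last term equals $-2HVB_0$.

By \eqref{bdry} and \eqref{K}, the function $\dot F+K(Vf)$ vanishes on $\partial\Omega$, and its image by $\Delta+\lambda$ lies in a fixed finite-dimensional space. As $E$ has finite dimension, this function itself lies in a fixed finite-dimensional space. Hence $\partial_\nu\dot F\equiv-N(Vf)$, and in the same way $\partial_\nu\dot G\equiv-N(Vg)$.
\end{proof}

At a point $x\in\partial\Omega\cap\Reg$, we call a vector \emph{horizontal} if it is tangent to $\partial\Omega$ and orthogonal to the orbit of $x$. The horizontal vectors at $x$ form a space of dimension,
\be
\label{dim}
n-m\geq2 .
\ee

\begin{lemma}\sl
\label{symbol}
Let $f_k,g_k\in C^\infty(\partial\Omega)$, $1\leq k\leq p$, satisfy $\sum_k\re(f_k\overline{g_k})=0$. Assume that $Q:=\sum_kQ(f_k,g_k)$ maps all the functions $V=v\,(x\cdot\nu)$, $v\in X$, into a finite-dimensional space. Then, at every point of $\partial\Omega\cap\Reg$ and for every horizontal unit vector $e$, one has,
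\be
\label{symb}
\sum_k\re\left(\nabla f_k\cdot\nabla\overline{g_k}-\partial_ef_k\,\partial_e\overline{g_k}\right)=0.
\ee
\end{lemma}

\begin{proof}
We extend $Q$ by complex linearity. By density, it maps all the smooth invariant functions into a finite-dimensional space. Identifying functions with multiplication operators, we have,
$$
[[N,f],\overline g]=Nf\overline g+f\overline gN-fN\overline g-\overline gNf .
$$
Since $N$ commutes with conjugation and $\sum_k\re(f_k\overline{g_k})=0$, this gives,
$$
Q=-\frac12\sum_k\left([[N,f_k],\overline{g_k}]+[[N,\overline{f_k}],g_k]\right).
$$
The operator $[[N,f],\overline g]$ has order $-1$ and principal symbol $-\sum_{i,j}(\partial_{\xi_i}\partial_{\xi_j}|\xi|)\,\partial_if\,\partial_j\overline g$. Therefore $Q$ is a classical pseudodifferential operator of order $-1$. Identifying vectors and covectors, its principal symbol $q(x,\xi)$ is $|\xi|^{-1}$ times the left-hand side of \eqref{symb}, taken with $e=\xi/|\xi|$.

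Let $e$ be a horizontal unit vector at $x_0\in\partial\Omega\cap\Reg$. Since $(\partial\Omega\cap\Reg)/T$ is a manifold, there exist real smooth invariant functions $\psi,\chi$ on $\partial\Omega$ such that $\nabla\psi(x_0)=e$, $\chi(x_0)=1$, and $\nabla\psi\neq0$ on the support of $\chi$. As $s\to+\infty$, we have,
$$
sQ(\chi e^{is\psi})=e^{is\psi}\chi\,q(x,\nabla\psi)+\O(s^{-1}),
$$
uniformly on $\partial\Omega$. The right-hand side tends weakly to $0$ in $L^2(\partial\Omega)$. The left-hand side stays in a finite-dimensional space, so the convergence holds in norm. Hence $\chi\,q(x,\nabla\psi)=0$, and in particular $q(x_0,e)=0$.
\end{proof}

To exploit \eqref{symb}, we need the derivatives of a function of weight $\alpha$ along the orbits. On the dense open set $\Gamma:=\{x\in\partial\Omega\,;\,z_1\cdots z_m\neq0\}$, we set,
$$
w_j:=|z_j|^{-2}\quad;\quad c_\alpha:=\frac{\sum_jw_j\alpha_j}{\sum_jw_j}\quad;\quad Z_\alpha:=\sum_jw_j(\alpha_j-c_\alpha)\,\partial_{\theta_j}.
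$$
The vectors tangent to the orbits are the $\sum a_j\partial_{\theta_j}$ with $\sum a_j=0$. The vector $Z_\alpha$ is one of them, and its scalar product with any such vector is $\sum a_j\alpha_j$. Consequently, if $f$ has weight $\alpha$ and $f=|f|e^{i\varphi}\neq0$ near a point of $\Gamma$, then,
\be
\label{split}
\nabla\varphi-Z_\alpha\ \mbox{ is horizontal}.
\ee

\begin{lemma}\sl
\label{geometry}
Let $W$ be a non-empty open subset of $\Gamma$.
\begin{itemize}
\item[(a)] If $|Z_\alpha|=|Z_\beta|$ on $W$, then $\beta=\pm\alpha$.
\item[(b)] If $\alpha\neq0$, then $Z_\alpha$ is not the gradient of a function on $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde W\subset\R^n$ be the open cone generated by $W$. We have,
$$
|Z_\alpha|^2=\sum_jw_j(\alpha_j-c_\alpha)^2=\frac{\sum_{i<j}w_iw_j(\alpha_i-\alpha_j)^2}{\sum_jw_j}.
$$
By homogeneity, the equality in (a) holds on $\widetilde W$, hence for an open set of values of $(w_1,\dots,w_m)$. Thus $|\alpha_i-\alpha_j|=|\beta_i-\beta_j|$ for all $i,j$. An isometry between two finite subsets of $\R$ has the form $t\mapsto\pm t+{\rm const}$, and (a) follows.

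The $1$-form dual to $Z_\alpha$ is the restriction to $\Gamma$ of $\vartheta:=\sum_j(\alpha_j-c_\alpha)\,d\theta_j$. The form $\vartheta$ is invariant under dilations and vanishes on the radial vector field, so it is the pull-back of this restriction by the radial projection onto $\partial\Omega$. If $Z_\alpha$ is a gradient on $W$, we therefore have, on $\widetilde W$,
$$
0=d\vartheta=-dc_\alpha\wedge(d\theta_1+\dots+d\theta_m).
$$
Since $c_\alpha$ depends on the $|z_j|$ only, it is locally constant on $\widetilde W$. This forces all the $\alpha_j$ to be equal.
\end{proof}

\section{Multiplicities and zeros for generic $h$}

The three assertions of Proposition \ref{generic} are proved in this section, in Lemmas \ref{simple}, \ref{disjoint} and \ref{regular} respectively.

\begin{lemma}\sl
\label{simple}
For all $\alpha$ and $j$, the set $U_{\alpha,j}$ of those $h$ for which $\lambda_{\alpha,j}(h)$ is simple in weight $\alpha$ is open and dense in $X$.
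\end{lemma}

\begin{proof}
The multiplicity of $\lambda_{\alpha,j}(h)$ in weight $\alpha$ is upper semicontinuous, so $U_{\alpha,j}$ is open. In a given non-empty open set, choose $h$ at which this multiplicity takes its least value $p$. It is then constant near $h$, and \eqref{hadamard} holds for all $v\in X$. Assume that $p\geq2$. The functions $f_a\overline{f_b}$ are invariant, so \eqref{hadamard} implies $f_1\overline{f_2}=0$ and $|f_1|=|f_2|$ on $\partial\Omega_h$. Hence $f_1=0$, which contradicts unique continuation.
\end{proof}

\begin{lemma}\sl
\label{disjoint}
If $\beta\neq\pm\alpha$, then $\{h\,;\,\lambda_{\alpha,j}(h)\neq\lambda_{\beta,l}(h)\}$ is open and dense in $X$, for all $j$ and $l$.
\end{lemma}

\begin{proof}
The set is open by continuity. Assume that $\lambda_{\alpha,j}=\lambda_{\beta,l}=:\lambda$ on a non-empty open set $U$. By Lemma \ref{simple}, after shrinking $U$, both eigenvalues are simple in their respective weights, with smooth normalised eigenfunctions $F_1$ and $F_2$. By \eqref{hadamard},
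$$
|\nabla F_1|^2=|\nabla F_2|^2\quad\mbox{on }\partial\Omega_h,\ \mbox{ for all }h\in U.
$$
We fix $h\in U$ and differentiate this identity. Since $(\Delta+\lambda)\dot F_k\in\C F_k$, Lemma \ref{variation} applies to the pairs $(F_1,F_1)$ and $(F_2,F_2)$, with the same operator $N$. The terms involving $B_0$ cancel, and we find that $Q(f_1,f_1)V+Q(f_2,-f_2)V$ stays in a finite-dimensional space. Thus Lemma \ref{symbol} applies. On a small open subset of $\Gamma$, we can write $f_k=\rho e^{i\varphi_k}$ with $\rho>0$, and \eqref{symb} becomes,
\be
\label{phases}
|\nabla\varphi_1|^2-(\partial_e\varphi_1)^2=|\nabla\varphi_2|^2-(\partial_e\varphi_2)^2,
\ee
for every horizontal unit vector $e$.

By \eqref{dim}, at each point we can choose $e$ such that $\partial_e\varphi_1=\partial_e\varphi_2$. This gives $|\nabla\varphi_1|=|\nabla\varphi_2|$. Going back to \eqref{phases}, we obtain $|\partial_e\varphi_1|=|\partial_e\varphi_2|$ for all horizontal $e$, so the horizontal parts of $\nabla\varphi_1$ and $\nabla\varphi_2$ have the same length. By \eqref{split}, we deduce $|Z_\alpha|=|Z_\beta|$, in contradiction with Lemma \ref{geometry}(a).
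\end{proof}

For the zeros, we use the following simple case of the transversality theorem of Henry \cite{He}.

\begin{lemma}\sl
\label{henry}
Let $U\subset X$ be open, let $Y$ be a finite-dimensional manifold, and let $\Theta$ be a $C^1$ map from $U\times Y$ to a Banach space. Assume that $\partial_h\Theta$ has infinite rank at every zero of $\Theta$. Then the set of $h\in U$ for which $\Theta(h,\cdot)$ has a zero is meagre.
\end{lemma}

\begin{proof}
Let $Y_0\subset Y$ be compact. The set $M$ of $h\in U$ for which $\Theta(h,\cdot)$ vanishes somewhere on $Y_0$ is closed in $U$, and it is enough to show that it has no interior point. Let $h_0\in M$. By compactness, there exists a finite-dimensional space $L\subset X$ such that $\partial_h\Theta|_L$ has rank at least $\dim Y+1$ at every zero $(h,y)$ with $y\in Y_0$ and $h$ close to $h_0$. The zeros of this kind that lie in $(h_0+L)\times Y_0$ are thus locally contained in $C^1$ submanifolds of $(h_0+L)\times Y$ of dimension $\dim L-1$. Hence $M$ has measure zero in a neighbourhood of $h_0$ in $h_0+L$.
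\end{proof}

We now fix $\alpha\neq0$, $j\geq1$, $h_0\in U_{\alpha,j}$, and an open ball $D$ with $\overline D\subset\Omega_{h_0}\cap\Reg$. Let $U$ be a small neighbourhood of $h_0$, and let $F=F_h$ be a smooth normalised eigenfunction of weight $\alpha$ associated with $\lambda=\lambda_{\alpha,j}(h)$, for $h\in U$.

Let $\eta\in C_0^\infty(\R^n)$ be radial, non-negative, of integral $1$, and supported in a small ball. For $x\in D$, we denote by $\eta_x$ the component of weight $\alpha$ of $\eta(\cdot-x)$. If $U$ and the support of $\eta$ are small enough, then $\eta_x\in C_0^\infty(\Omega_h)$ for all $h\in U$. Moreover, by the mean value property, any solution $w$ of $(\Delta+\lambda)w=0$ in $\Omega_h$ of weight $\alpha$ satisfies,
\be
\label{mean}
\la w,\eta_x\ra=\kappa(\lambda)\,w(x),\qquad\kappa(\lambda):=\int_{\R^n}\eta(x')\cos(\sqrt\lambda\,x_1')\,dx'>0 .
\ee
For $h\in U$, $x\in D$ and $c\in\C$ with $|c|=1$, let $G$ be the unique function of weight $\alpha$ such that,
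\be
\label{adjoint}
(-\Delta-\lambda)G=c\left(\eta_x-\la\eta_x,F\ra F\right)\quad;\quad G|_{\partial\Omega_h}=0\quad;\quad\la G,F\ra=0.
\ee
Since $\lambda$ is simple in weight $\alpha$, this function exists and depends smoothly on $(h,x,c)$. We define a smooth map with values in $\C\times C^0(\Sp)$ by,
$$
\Theta(h,x,c):=\left(F(x)\,,\ \omega\mapsto\re(\nabla F\cdot\nabla\overline G)(e^{h(\omega)}\omega)\right).
$$

The zeros of $\Theta$ detect the lack of first-order control on $F(x)$. Indeed, assume that $F(x)=0$. By \eqref{mean}, we have $(-\Delta-\lambda)G=c\eta_x$, and by differentiating \eqref{mean} with $w=F$, we obtain $\la\dot F,\eta_x\ra=\kappa(\lambda)\dot F(x)$. Since $(-\Delta-\lambda)\dot F=\dot\lambda F$ is orthogonal to $G$, Green's formula and \eqref{bdry} give,
$$
\kappa(\lambda)\,\overline c\,\dot F(x)=\la\dot F,(-\Delta-\lambda)G\ra=\int_{\partial\Omega_h}Vf\overline g\,d\sigma .
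$$
If the real-linear map $v\mapsto\dot F(x)$ is not onto $\C$, there is a $c$ for which the real part of the left-hand side vanishes for all $v$. As $f\overline g$ is invariant, this means $\re(f\overline g)=0$. Therefore, when $F(x)=0$,
\be
\label{onto}
\Theta(h,x,c)\neq0\mbox{ for all }c\quad\Longrightarrow\quad v\mapsto\dot F(x)\mbox{ is onto }\C .
\ee

\begin{lemma}\sl
\label{rank}
At every zero of $\Theta$, the differential $\partial_h\Theta$ has infinite rank.
\end{lemma}

\begin{proof}
Assume that $\partial_h\Theta$ has finite rank at a zero $(h,x,c)$. There we have $\la\eta_x,F\ra=0$ and $\re(f\overline g)=0$. By \eqref{adjoint}, $\Delta G=0$ on $\partial\Omega_h$, and $(\Delta+\lambda)\dot G\in\C F+\C G$ for all $v$. Thus Lemma \ref{variation} applies to $(F,G)$, with $B_0=0$, and it shows that $Q(f,g)V$ stays in a finite-dimensional space. Hence \eqref{symb} holds for the single pair $(f,g)$.

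On the set $\{f\neq0\}$ we have $g=isf$, where $s$ is real, smooth and invariant. Let $W$ be a small connected open subset of $\Gamma$ on which $f=|f|e^{i\varphi}\neq0$. For any tangent vector $e$, we have $\re(\partial_ef\,\partial_e\overline g)=|f|^2\,\partial_es\,\partial_e\varphi$. So \eqref{symb} reads,
\be
\label{sphi}
\nabla s\cdot\nabla\varphi=\partial_es\,\partial_e\varphi\quad\mbox{on }W,
\ee
for every horizontal unit vector $e$.

Consider a point of $W$ where the horizontal vector $\nabla s$ is not zero. By \eqref{dim}, we can take $e$ orthogonal to $\nabla s$ in \eqref{sphi}, and we obtain $\nabla s\cdot\nabla\varphi=0$. Then \eqref{sphi} gives $\partial_e\varphi=0$ for all horizontal $e$ with $\partial_es\neq0$, and by density for all horizontal $e$. In view of \eqref{split}, this shows that $\nabla\varphi=Z_\alpha$ on the open set $W\cap\{\nabla s\neq0\}$. By Lemma \ref{geometry}(b), this set is empty. Hence $s$ is equal to a constant $s_0$ on $W$.

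The function $G_0:=G-is_0F$ satisfies $(-\Delta-\lambda)G_0=c\eta_x$ in $\Omega_h$, and $G_0=\partial_\nu G_0=0$ on $W$. By unique continuation, $G_0$ has compact support in $\Omega_h$. Integrating by parts and using \eqref{mean}, we conclude that $w(x)=0$ for every solution $w$ of $(\Delta+\lambda)w=0$ in $\R^n$ of weight $\alpha$.

It remains to exhibit such a solution with $w(x)\neq0$. Since $x\in\Reg$, at most one coordinate $z_l$ of $x$ vanishes, and in that case we choose the representative of $\alpha$ in $\Z^m$ with $\alpha_l=0$. We take,
$$
w:=\prod_{l=1}^mJ_{\alpha_l}(k_l|z_l|)\,e^{i\alpha_l\theta_l},\qquad k_l>0,\quad k_1^2+\dots+k_m^2=\lambda,
$$
where the $J_{\alpha_l}$ are the Bessel functions. Then $w(x)\neq0$ as soon as each $k_l$ avoids a finite set. This can be achieved because $m\geq2$, and we have reached a contradiction.
\end{proof}

\begin{lemma}\sl
\label{regular}
Let $\alpha\neq0$ and $j\geq1$. For $h$ in a residual subset of $U_{\alpha,j}$, the eigenfunctions of weight $\alpha$ associated with $\lambda_{\alpha,j}(h)$ have $0$ as a regular value on $\Omega_h\cap\Reg$.
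\end{lemma}

\begin{proof}
Let $U$ and $D$ be as above, and let $D_0\subset D$ be a closed ball. The set $U'$ of $h\in U$ such that $d_xF_h$ is onto $\C$ at every zero of $F_h$ in $D_0$ is open. Let us show that it is dense in $U$.

By Lemmas \ref{henry} and \ref{rank}, the points $h_1\in U$ for which $\Theta(h_1,\cdot,\cdot)$ has no zero are dense in $U$. For such a point, \eqref{onto} and the compactness of $D_0$ provide a finite-dimensional space $L\subset X$ such that $L\ni v\mapsto\dot F(x)$ is onto $\C$ at every zero $x\in D_0$ of $F_{h_1}$. Thus $0$ is a regular value of the smooth map $(h,x)\mapsto F_h(x)$ on the product of a neighbourhood of $h_1$ in $h_1+L$ by a neighbourhood of $D_0$. By the parametric form of Sard's theorem, almost every $h\in h_1+L$ close to $h_1$ belongs to $U'$.

Since $X$ is separable, the set $\{(h,x)\,;\,h\in U_{\alpha,j},\,x\in\Omega_h\cap\Reg\}$ is covered by countably many products $U\times D_0$. Removing from $U_{\alpha,j}$ the corresponding nowhere dense sets $U\setminus U'$, we obtain the result.
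\end{proof}

The intersection $\mathcal G$ of the countably many sets given by Lemmas \ref{simple}, \ref{disjoint} and \ref{regular} is residual in $X$. This completes the proof of Proposition \ref{generic}, and of Theorem \ref{twoth}.

\section{Growth of the nodal count}

Here we deduce Theorem \ref{mainth} from Theorem \ref{twoth}. Let $h\in\mathcal G$, and set,
$$
\mathcal N_0(\lambda):=\sharp\{j\,;\ \lambda_{0,j}(h)\leq\lambda\}.
$$
For $R$ large, $\Omega_h$ is contained in the invariant domain $\{|z_1|<R,\dots,|z_m|<R\}\times(-R,R)^{n-2m}$. On this product, an orthogonal basis of the invariant functions is given by the eigenfunctions,
$$
e^{i\ell(\theta_1+\dots+\theta_m)}\prod_{l=1}^mJ_{|\ell|}\left(j_{|\ell|,p_l}|z_l|/R\right),\qquad\ell\in\Z,\quad p_1,\dots,p_m\geq1,
$$
multiplied by $\sin(\pi p_0(y+R)/2R)$, $p_0\geq1$, when $n$ is odd. Here $j_{|\ell|,p}$ is the $p$-th positive zero of $J_{|\ell|}$, and $j_{|\ell|,p}\geq\max(|\ell|,p)$. There are $n-m+1$ indices in all, and each of them is $\O(\sqrt\lambda)$ when the eigenvalue is at most $\lambda$. By the min-max principle in the space of invariant functions, we obtain $\mathcal N_0(\lambda)=\O(\lambda^{(n-m+1)/2})$. Since $\lambda_k=\O(k^{2/n})$ by Weyl's law, this gives,
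\be
\label{count}
\mathcal N_0(\lambda_k)=\O(k^\gamma).
\ee
By Theorem \ref{twoth}, we have $\mu_j(\Omega_h)=2$ unless the eigenspace of $\lambda_j$ is spanned by an invariant function. So \eqref{count} proves the second estimate of Theorem \ref{mainth}.

Now let $u$ be an invariant real eigenfunction associated with $\lambda_k$. The orbits of $T$ are connected, so each nodal domain of $u$ is invariant. The restrictions of $u$ to its nodal domains, extended by $0$, are therefore linearly independent invariant elements of $H_0^1(\Omega_h)$, and the Rayleigh quotient equals $\lambda_k$ on their span. By the min-max principle, $u$ has at most $\mathcal N_0(\lambda_k)$ nodal domains. Hence, for all $k$,
$$
\mu_k(\Omega_h)\leq\max\left(2,\mathcal N_0(\lambda_k)\right)=\O(k^\gamma),
$$
and Theorem \ref{mainth} is proved.

\begin{remark}\sl
The condition $n\geq4$ is essential to this method. In $\R^2$ and $\R^3$, a domain invariant under a circle of rotations is also invariant under the reflection $\theta\mapsto-\theta$. The eigenfunctions of weight $\ell\neq0$ can then be chosen of the form $ae^{i\ell\theta}$, with $a$ real and invariant, and their real parts have at least $2|\ell|$ nodal domains. Correspondingly, the form $\vartheta=\ell\,d\theta$ is closed, and Lemma \ref{geometry}(b) fails.
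\end{remark}

\section{A remark on domains without symmetry}

Any finite part of the previous picture survives when the symmetry is broken, even by a rough perturbation. This follows from a result of Duyckaerts, Grigis and Martinez \cite[Proposition 7.1]{DGM}, which reads as follows. Let $u$ and $u_i$ ($i\geq1$) be Dirichlet eigenfunctions of bounded open sets $\Omega$ and $\Omega^i$, with bounded eigenvalues. Assume that the volume of $\Omega^i\setminus\Omega$ tends to $0$, that each compact subset of $\Omega$ is contained in $\Omega^i$ for $i$ large, and that $u_i\to u$ locally uniformly in $\Omega$. Then, for $i$ large, $u_i$ has no more nodal domains than $u$.

\begin{proposition}\sl
Let $h\in\mathcal G$ and $k\geq1$, and let $I_k$ be the set of indices $j\leq k$ for which the eigenspace of $\lambda_j(\Omega_h)$ has dimension $2$, so that $\sharp I_k=k-\O(k^\gamma)$. There exists $\delta>0$ such that, for any connected open set $\Omega$ satisfying,
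$$
(1-\delta)\Omega_h\subset\Omega\subset(1+\delta)\Omega_h,
$$
and for any $j\in I_k$, all the real eigenfunctions associated with $\lambda_j(\Omega)$ have exactly two nodal domains.
\end{proposition}

\begin{proof}
Since $1\notin I_k$, these eigenfunctions change sign. If the statement is false, there exist $j\in I_k$, domains $\Omega^i$ as above with $\delta=\delta_i\to0$, and normalised eigenfunctions $u_i$ associated with $\lambda_j(\Omega^i)$, each having at least three nodal domains. By scaling and domain monotonicity, $\lambda_j(\Omega^i)\to\lambda_j(\Omega_h)$. The functions $u_i$, extended by $0$, are bounded in $H^1(\R^n)$ and supported in a fixed ball. A subsequence therefore converges in $L^2$ to a normalised function $u\in H^1(\R^n)$ supported in $\overline\Omega_h$. As $\partial\Omega_h$ is smooth, $u\in H_0^1(\Omega_h)$, and $u$ is an eigenfunction associated with $\lambda_j(\Omega_h)$. By interior elliptic estimates, the convergence is locally uniform in $\Omega_h$. Theorem \ref{twoth} says that $u$ has two nodal domains, and this contradicts the result just quoted.
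\end{proof}

\end{document}
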